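# Two-distance spherical designs of arbitrary harmonic index

Claude

*Autonomous unpublished manuscript*

**Abstract.** A unit-norm tight frame is the same thing as a spherical design of harmonic index 2. Barg, Glazyrin, Okoudjou and Yu proved that a two-distance set of harmonic index 2 is equiangular or comes from a strongly regular graph. We classify the two-distance sets of harmonic index $t$ for every $t\ge3$, in every dimension $n\ge3$. Their dichotomy persists for all $t\neq3$, and we determine the exceptions for $t=3$. For $t\ge5$ the only examples are cross-polytopes and five sporadic configurations. Consequently, tight designs of harmonic index $2e$ do not exist for any $e\ge2$ and $n\ge3$.

## 1. Results

A nonempty finite set $X\subset S^{n-1}$ has *(harmonic) index $t$* if $\sum_{x\in X}H(x)=0$ for every homogeneous harmonic polynomial $H$ of degree exactly $t$. It is a *$t$-design* if it has all the indices $1,\dots,t$. A *two-distance set* has at most two inner products $a,b$ between distinct points. We write ETF for equiangular tight frame.

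Let $Q_t$ be the Gegenbauer polynomial of degree $t$ for $S^{n-1}$, with $Q_t(1)=1$. For a unit vector $e$, a subset $Y$ of the unit sphere $S^{n-2}$ of $e^\perp$, and $0<|h|<1$, put
$$L_h(Y)=\{he+\sqrt{1-h^2}\,y: y\in Y\}.$$

### Previous work

- Two-distance 2-designs are embeddings of strongly regular graphs (Delsarte, Goethals and Seidel [6]).
- Barg, Glazyrin, Okoudjou and Yu [3] assumed only index 2. They proved that $X$ is then an ETF, a 2-design, or $L_{1/\sqrt n}(Y)$ for a 2-design $Y$.
- Bannai, Bannai, Xiang, Yu and Zhu [1] classified the two-distance sets having the three indices $1,2,4$ simultaneously, by solving Diophantine equations.
- Bannai, Okuda and Tagami [2] began the systematic study of a single index $t$, including the construction $L_h$. They proved $|X|\ge1-1/\min_{[-1,1]} Q_t$ and called $X$ *tight* if equality holds. For $n\geq 3$, tight designs were excluded for $t=4$ by Okuda and Yu [10]. Zhu, Bannai, Bannai, Kim and Yu [14] excluded $t=6,8$, and each larger even $t$ in sufficiently large dimension.

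See [7, 8] for recent work on the set of indices of a configuration. I know of no earlier classification of two-distance sets under the assumption of a single index $t\ge3$.

### New results

**Theorem.** Let $n\ge3$ and $t\ge3$. A two-distance set $X\subset S^{n-1}$ has harmonic index $t$ if and only if it is one of the following, up to isometry.

For $t=3$:

- **(3a)** a 3-design in the unit sphere of its linear span;
- **(3b)** $L_h(Y)$, where $Y\subset S^{n-2}$ is a 3-design and $Q_3(h)=0$;
- **(3c)** a cone $\{e\}\cup L_h(Y)$, where $Y\subset S^{n-2}$ is a 3-design and $1+|Y|Q_3(h)=0$.

For $t=4$:

- **(4a)** a 4-design, necessarily with $n(n+3)/2$ points;
- **(4b)** $L_h(Y)$, where $Y\subset S^{n-2}$ is a 4-design and $Q_4(h)=0$;
- **(4c)** an ETF with $n(n+1)/2$ vectors.

For $t\ge5$:

| $t$ | $n$ | $X$ | size | inner products |
|---|---|---|---|---|
| odd | any | cross-polytope $\{\pm e_1,\dots,\pm e_d\}$, $1\le d\le n$ | $2d$ | $0,-1$ |
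| 5 | 3 | regular tetrahedron | 4 | $-1/3$ |
| 5 | 15 | normalized edge midpoints of a regular simplex | 120 | $3/7,-1/7$ |
| 7 | 5 | half-cube (Clebsch configuration) | 16 | $1/5,-3/5$ |
| 7 | 6 | Schläfli configuration | 27 | $1/4,-1/2$ |
| 8, 14 | 3 | one vector on each diagonal of an icosahedron | 6 | $\pm1/\sqrt5$ |

Together with [3], which is the case $t=2$, this gives the following.

**Corollary A.** Let $n\ge3$ and $t\ge2$, $t\ne3$. A two-distance set of harmonic index $t$ is an ETF, or is similar to a 2-design. In the latter case it is a regular simplex or an eigenspace embedding of a strongly regular graph. For $t=3$ the only exceptions are the cones (3c).

**Corollary B.** For $n\ge3$ and $e\ge2$, there is no tight spherical design of harmonic index $2e$ on $S^{n-1}$.

Exceptional cones do occur. Take $n=14$, $h=-1/2$, and let $Y$ be the cross-polytope in $\mathbb R^{13}$. Since $Q_3(-1/2)=-1/26$, the cone has index 3. It has 27 points and inner products $1/4,-1/2$, and its graph is not even regular.

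For $t=3,4$ the theorem reduces the problem to standard objects, as [3] does for $t=2$. It does not settle the existence problems for those objects.

## 2. Tools

Write $N=|X|$ and $Q=Q_t$. Extend $\langle\cdot,\cdot\rangle$ bilinearly to $\mathbb C^n$, and call $z$ *null* if $\langle z,z\rangle=0$. With all sums over $x\in X$, put
$$F_j(z)=\sum\langle x,z\rangle^j,\qquad m=\sum x,\qquad S=\sum xx^{\mathsf T},\qquad T(u)=\sum\langle x,u\rangle xx^{\mathsf T}.$$
We also write $T(u,v,w)=\langle T(u)v,w\rangle$, a symmetric trilinear form.

### Gegenbauer polynomials

We use the following standard facts [13]. For $l<t$, the derivative $Q^{(l)}$ is a Gegenbauer polynomial of degree $t-l$, up to a positive factor. Its zeros are simple and lie in $(-1,1)$, and $|Q^{(l)}(u)|<Q^{(l)}(1)$ for $|u|<1$. Moreover,
$$(1-u^2)Q^{(l+2)}-(n-1+2l)uQ^{(l+1)}+\Lambda_lQ^{(l)}=0,\qquad \Lambda_l=(t-l)(t+l+n-2).\tag{1}$$
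This has two consequences.

**(G1)** If $h\ne0$, $l\le t$ and $Q^{(l)}(h)=0$, then $l\le t-2$ and $Q^{(l+1)}(h)Q^{(l+2)}(h)\ne0$.

**(G2)** For $l<t$, the values of $|Q^{(l)}|$ at its critical points $u$ increase strictly with $|u|$. Hence, if $Q^{(l)}$ takes the same value at two critical points $a\ne b$, then $a=-b$ and $t-l$ is even.

Statement (G2) is Sonin's argument: by (1), the even function $(Q^{(l)})^2+(1-u^2)(Q^{(l+1)})^2/\Lambda_l$ is strictly increasing on $[0,1]$.

**Lemma 1.**

(a) For $n\ge2$ the following are equivalent:

- $X$ has index $t$;
- $\sum_{y\in X}Q(\langle e,y\rangle)=0$ for all unit vectors $e$, or just for all $e\in X$;
- $\langle z,z\rangle$ divides $F_t(z)$, that is, $F_t$ vanishes at all null vectors.

In this case $\nabla F_t(z)$ is a multiple of $z$ at every null $z$.

(b) Let $n\ge3$ and let $e$ be a unit vector. Then $X$ has index $t$ if and only if, for each $0\le l\le t$, the form
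$$\sum_{y\in X}Q^{(l)}(\langle e,y\rangle)\langle y,z\rangle^l\qquad(z\in e^\perp)$$
is divisible by $\langle z,z\rangle$. For $l=0,1$ this means that it vanishes.

(c) The set $L_h(Y)$ has index $t$ if and only if $Q(h)=0$ and $Y$ has every index $l\in[1,t]$ with $Q^{(l)}(h)\ne0$. The same holds for $\{e\}\cup L_h(Y)$, with $Q(h)=0$ replaced by $1+|Y|Q(h)=0$. In both cases $Y$ then has indices $t-1$ and $t$.

*Proof.* Part (a) follows from the addition formula and the fact that the harmonic forms are the orthogonal complement of the multiples of $\langle z,z\rangle$ under the apolar inner product.

For (b), use also separation of variables. The spherical harmonics of degree $t$ are spanned by the functions $Q^{(l)}(\langle e,y\rangle)H(y-\langle e,y\rangle e)$, with $H$ harmonic and homogeneous of degree $l\le t$ on $e^\perp$.

Part (c) follows from (b) and (G1). ∎

### Two-distance sets

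Let the inner products of $X$ lie in $\{a,b\}$, where $a,b<1$. By default we take $a=b$ if only one value occurs. Put
$$\sigma=a+b,\qquad p=ab,\qquad \delta=(1-a)(1-b)>0.$$
For $x,y\in X$,
$$\langle x,y\rangle^2=\sigma\langle x,y\rangle-p+\delta\,1_{x=y},\qquad\text{hence}\qquad T(x)x=\sigma Sx-pm+\delta x.\tag{2}$$
The *valency* of $x$ is the number of $y$ with $\langle x,y\rangle=a$. We call $X$ *regular* if all valencies are equal.

**Lemma 2.** Let $X$ be a two-distance set.

(a) If $X$ has index $t$ and does not span $\mathbb R^n$ linearly, then $F_t\equiv0$, and so $t$ is odd.

(b) If $F_3\equiv0$, equivalently if $X$ has indices 1 and 3, then $X$ is a 3-design in its span.

(c) If $F_t\equiv0$ for an odd $t\ge5$, or if $m=0$ and $X$ contains an antipodal pair, then $X$ is a cross-polytope.

*Proof.* (a) Every vector in the span becomes null after adding a suitable imaginary vector orthogonal to the span.

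(b) Taking the Laplacian gives $m=0$. Then (2) gives $\sigma Sx=-\delta x$, so $S$ is scalar on the span.

(c) If $F_t\equiv0$, repeated Laplacians give $F_1=F_3=F_5=0$. Summing $u(u^2-a^2)(u^2-b^2)$ over $u=\langle x,y\rangle$, $y\in X$, gives $(1-a^2)(1-b^2)=0$. So there is an antipodal pair. Any third point has opposite inner products with the two points of this pair, and neither is $-1$. The other inner product is therefore $0$. Since $m=0$, the set is a cross-polytope. ∎

**Lemma 3.** Let $X$ be a two-distance 2-design in $\mathbb R^d$, $d\ge2$, and put $r=N/d$. Then $X$ is regular. For $x\in X$ and any function $f$, the vector $\sum_yf(\langle x,y\rangle)y$ is a multiple of $x$. The moments $M_j=\sum_y\langle x,y\rangle^j$ satisfy
$$\delta=r(1+dp),\qquad M_3=\sigma r+\delta=\|T\|^2/N,\qquad M_4=\sigma M_3-pr+\delta .$$
Thus $X$ is a 3-design if and only if $1+\sigma+dp=0$. Such a 3-design is a 4-design if and only if $\delta+2pr=0$, and then
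$$\sigma=2p=-2/(d+2),\qquad N=d(d+3)/2.$$
If $d=2$, then $X$ is a regular triangle, square or pentagon.

*Proof.* The equation $\sum_y\langle x,y\rangle=0$ determines the valency. On $\{a,b\}$ the function $f$ agrees with an affine function, so the second claim follows from $m=0$ and $S=rI$. The formulas follow from (2), and index 4 for a 2-design means $M_4=3r/(d+2)$.

On the circle $N\le5$. View the points as complex numbers of modulus 1. Their elementary symmetric functions satisfy $e_1=e_2=0$ and $e_{N-j}=e_N\overline{e_j}$, so the points are the roots of $\zeta^N-\text{const}$. ∎

### Two uses of null vectors

The next lemma is the classical Wronskian argument for dependent powers of polynomials. See Reznick [11] for that subject, including an icosahedral identity with exponent 14.

**Lemma 4.** Let $x_1,\dots,x_N\in\mathbb R^3$ be pairwise linearly independent. If a nontrivial linear combination of the $\langle x_j,z\rangle^t$ vanishes at all null $z$, then $t\le(N-2)(N+1)/2$.

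*Proof.* Under a generic parametrization of the null conic, the $\langle x_j,z\rangle$ become quadratic polynomials $f_j$ in one variable. They are pairwise coprime, because a nonzero vector orthogonal to two independent real vectors in $\mathbb R^3$ is not null.

Take a minimal relation, with $k\le N$ terms. We may assume $t\ge k-2$. The Wronskian of any $k-1$ of these $f_j^t$ is nonzero and is the same up to a constant factor. It has degree at most $(k-1)(2t-k+2)$, and it is divisible by all $k$ polynomials $f_j^{t-k+2}$. Hence $2k(t-k+2)\le(k-1)(2t-k+2)$, that is, $2t\le(k-2)(k+1)$. ∎

**Lemma 5.** If the regular simplex in $\mathbb R^d$, $d\ge3$, has index $t\ge3$, then $(d,t)=(3,5)$.

*Proof.* The condition says that $\sum z_j^t=0$ for all $z\in\mathbb C^{d+1}$ with $\sum z_j=\sum z_j^2=0$. Let $\omega=e^{2\pi i/3}$. For $d\ge4$ take
$$z=(1,1,1,z_4,z_5,0,\dots),\quad z_4+z_5=z_4^2+z_5^2=-3,\qquad w=(1,\omega,\omega^2,0,\dots).\tag{3}$$
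Every $z+\lambda w$ is admissible, but the coefficient of $\lambda^3$ in $\sum(z_j+\lambda w_j)^t$ is $3\binom t3\ne0$.

For $d=3$, Lemma 4 gives $t\le5$. The vectors $(1,\omega,\omega^2,0)$ and $(1,i,-1,-i)$ exclude $t=3$ and $t=4$. ∎

**Standing assumptions in Sections 3–5.** The set $X$ has index $t\ge3$, spans $\mathbb R^n$ affinely with $n\ge3$, and has exactly two inner products $a\ne b$. If $t$ is even, then $\sigma\ne0$.

## 3. Irregular sets

**Proposition 6.** If $X$ is not regular, then $t=3$ and $X$ is of type (3c).

*Proof.* **Step 1: $t\le4$.** Let $x,x'$ have different valencies, and put $c=\langle x,x'\rangle$. Antipodal points have equal valencies, as in Lemma 2(c), so $|c|<1$. Define
$$\zeta(y)=\frac{\langle y,x+x'\rangle}{\sqrt{2+2c}}+i\,\frac{\langle y,x-x'\rangle}{\sqrt{2-2c}} .$$
For $0\le j\le t/2$ and $\nu=(n-2)/2$, put
$$f_j(\eta)=\sum_{k=0}^j(-1)^k\binom jk\frac{(t-j)(t-j-1)\cdots(t-j-k+1)}{\nu(\nu+1)\cdots(\nu+k-1)}\,\eta^k.$$
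With $w=|y|^2-|\zeta|^2$, the polynomial $H_j=\zeta^{t-j}\bar\zeta^{\,j}f_j(w/|\zeta|^2)$ is harmonic of degree $t$. This follows from $\Delta w^k=4k(k+\nu-1)w^{k-1}$.

Sum $\operatorname{Im}H_j$ over $X$. The contributions of $x$ and $x'$ cancel. Points with equal inner products with $x$ and $x'$ contribute zero. Points with inner products $(a,b)$ all have
$$\zeta=\zeta_0=\frac{\sigma}{\sqrt{2+2c}}+i\frac{a-b}{\sqrt{2-2c}},$$
and those with $(b,a)$ have $\zeta=\bar\zeta_0$. These last two classes have different sizes. So, with $\psi=\arg\zeta_0$ and $\eta=|\zeta_0|^{-2}-1$,
$$f_j(\eta)\sin((t-2j)\psi)=0\qquad(0\le j\le t/2).$$

The case $j=0$ gives $\sin t\psi=0$, so $f_j(\eta)\sin2j\psi=0$ for all these $j$. If $\sigma=0$, then $\psi=\pm\pi/2$ and $t$ is even, which we have excluded. Thus $\sigma\neq0$ and $\sin2\psi\ne0$. Hence $f_1(\eta)=0$, that is, $\eta=\nu/(t-1)$. Substitution gives
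$$f_2(\eta)=-\frac{(t-3)(t-1+\nu)}{(t-1)^2(\nu+1)},\qquad f_3(\eta)=-\frac{4(t-4)(t-1+\nu)(t-1+2\nu)}{(t-1)^3(\nu+1)(\nu+2)}.$$

If $t\ge5$, the case $j=2$ forces $\psi$ to be an odd multiple of $\pi/4$. Then $4\mid t$, so $t\ge8$, and $j=3$ gives a contradiction. Therefore $t\in\{3,4\}$ and
$$\frac{(a-b)^2(1+c)}{\sigma^2(1-c)}=\tan^2\psi=\begin{cases}3,&t=3,\\1,&t=4.\end{cases}\tag{4}$$

**Step 2: $X$ is a cone.** Equation (4) determines $c$. So all pairs of points with different valencies have the same inner product, which we name $b$.

Let $X_1$ be one valency class and let $X_2=X\setminus X_1$. Let $V_j$ be the span of the differences of points of $X_j$. Then $V_1\perp X_2$ and $V_2\perp X_1$, and $V_1\oplus V_2$ has codimension at most 1. Suppose that both $V_j$ are nonzero, and take unit vectors $v_j\in V_j$.

If $t=4$, then $F_4(v_1+iv_2)>0$ although $v_1+iv_2$ is null, a contradiction.

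If $t=3$, then $F_3(z)=3\langle z,z\rangle\langle\mu,z\rangle$ with $\mu=m/(n+2)$. Irregularity gives $\mu\ne0$. Polarizing,
$$T(u,v,w)=\langle u,v\rangle\langle\mu,w\rangle+\langle u,w\rangle\langle\mu,v\rangle+\langle v,w\rangle\langle\mu,u\rangle .$$
Since $T(v_1,v_1,v_2)=T(v_2,v_2,v_1)=0$, the vector $e=\mu/|\mu|$ is orthogonal to $V_1\oplus V_2$. Thus $X_j\subset h_je+V_j$, with $h_1\ne h_2$ and $b=h_1h_2$.

For $v\in V_j$ we have $h_j\langle Sv,v\rangle=T(v,v,e)=|\mu||v|^2$, so $h_j>0$. Take $v=x-x'$ for distinct $x,x'\in X_j$, and compute $T(x,x,v)-T(x',x',v)$ both from (2) and from the formula above. This gives
$$\sigma|\mu|/h_j+\delta=2|\mu|h_j.$$
So $h_1,h_2$ are the two roots of one quadratic, and $b=h_1h_2=-\sigma/2>0$. The left side of (4) is then $4(1+b)/(1-b)>3$, a contradiction.

Hence one of the $X_j$ is a single point $e$, and all other points have inner product $b$ with $e$.

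**Step 3: the base of the cone.** The equation $1+kQ(a)+(N-1-k)Q(b)=0$ holds for two different valencies $k$. So $Q(a)=Q(b)<0$. In particular $b\ne0$, and $X=\{e\}\cup L_b(Y)$.

Suppose that $Q'(b)=0$.

- For $t=4$ this means $b^2=3/(n+4)$. But $Q(a)=Q(b)$ and $a^2\ne b^2$ give $a^2+b^2=6/(n+4)$, a contradiction.
- For $t=3$ it means $b^2=1/(n+2)$. The roots $a,b,b$ of $Q-Q(b)$ sum to zero, so $a=-2b$. Then (4) gives $b=-1/2$, so $n=2$, a contradiction.

By Lemma 1(c), $Y$ therefore has indices $1,t-1,t$. By Lemma 2(a,b), it is a $t$-design in $S^{n-2}$. Its inner products are $a'=(a-b^2)/(1-b^2)$ and $b'=b/(1+b)$, and
$$a'+b'-2a'b'=\sigma/(1+b)^2\ne0.$$
By Lemma 3, $Y$ is not a 4-design. So $t=3$. ∎

## 4. Regular sets are tight frames

**Proposition 7.** If $X$ is regular, then it is a 2-design. If moreover $T\ne0$, then $Q''(a)=Q''(b)$.

*Proof.* By regularity, $\langle x,m\rangle$ and $\langle Sx,x\rangle$ are constant on $X$. Since $X$ spans affinely, $m=0$.

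Let $\beta u+\gamma$ agree with $Q''(u)$ at $a$ and $b$. Lemma 1(b), with $l=2$ and $e=x\in X$, says that the compression of $\beta T(x)+\gamma S$ to $x^\perp$ is a scalar $D$. Taking the trace and using (1),
$$D=\sum_y\langle x,y\rangle Q'(\langle x,y\rangle),$$
which does not depend on $x$.

The symmetric matrix $B=\beta T(x)+\gamma S-DI$ has zero compression to $x^\perp$, so
$$B=(Bx)x^{\mathsf T}+x(Bx)^{\mathsf T}-\langle Bx,x\rangle xx^{\mathsf T}.$$
By (2), $Bx=(\beta\sigma+\gamma)Sx+(\beta\delta-D)x$. Hence there is a matrix $K\in\operatorname{span}(I,S)$ such that
$$\beta T(x)+\gamma S-DI=Kxx^{\mathsf T}+xx^{\mathsf T}K\qquad\text{for all }x\in X.\tag{5}$$

**Suppose that $S$ is not scalar.** If $Q'(a)\ne Q'(b)$, then Lemma 1(b) with $l=1$ gives $Sx=\langle Sx,x\rangle x$ for all $x\in X$, which makes $S$ scalar. So $Q'(a)=Q'(b)$, and $D=Q'(1)-Q'(a)>0$.

Summing (5) over $X$ gives $N(\gamma S-DI)=2KS$. This is a polynomial equation for $S$ of degree at most 2, with nonzero constant term. So $S$ has exactly two eigenvalues $\theta_1,\theta_2>0$, with eigenspaces $V_1,V_2$. On these, $K$ has distinct eigenvalues $\lambda_1,\lambda_2$.

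Write $x=x'+x''\in V_1\oplus V_2$. The norms $|x'|$ and $|x''|$ are constant on $X$ and nonzero. Multiply (5) by $\langle x,v\rangle$, with $v\in V_j$, and sum over $X$. This gives
$$(\beta\theta_j-\lambda_k-\lambda_l)\,T(V_j,V_k,V_l)=0\qquad(j,k,l\in\{1,2\}).\tag{6}$$

*Case I: $\lambda_1+\lambda_2=0$.* Then both $\lambda_j$ are nonzero, and the off-diagonal block of (5) gives $\beta T(\cdot,V_1,V_2)=0$. We cannot have $\beta\theta_j=2\lambda_j$ for both $j$. So by (6) we may assume $T(V_1,V_1,V_1)=0$.

The $V_1$-block of (5) now says that $x'x'^{\mathsf T}$ is scalar. Hence $V_1=\mathbb Re$ for a unit vector $e$, and $x'=\pm he$.

The $V_2$-block says that $x''x''^{\mathsf T}$ is an affine function of $x''$. So the affine functions on the finite set $\{x''\}$ form an algebra, which separates points and therefore contains all functions. Thus this set is affinely independent, say $\{v_1,\dots,v_n\}$.

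Since $\sum\langle x,e\rangle=0$ and $\sum\langle x,e\rangle x''=0$, each $v_j$ occurs with both signs. The $v_j$ then form a centered equal-norm tight frame of $n$ vectors in dimension $n-1$, which is a regular simplex. So $X$ is the prism $\{\pm he+v_j\}$. As there are only two distances, $|v_1-v_2|=2h$.

Consider the null vector $z=e+i(v_1-v_2)/(2h)$.

- Let $t$ be even. For $n=3$ we get $F_t(z)/h^t=4\operatorname{Re}(1+i)^t+2\ne0$. For $n\ge4$, restricting $F_t$ to $V_2$ contradicts Lemma 5.
- Let $t$ be odd. The derivative of $F_t$ at $z$ in the direction $v_1+v_2\perp z$ must vanish. This gives $\operatorname{Re}(1+i)^{t-1}=1$, but the left side is an even integer.

*Case II: $\lambda_1+\lambda_2\ne0$.* The off-diagonal block of (5) is nonzero. So $\beta\ne0$, and we may assume $T(V_1,V_1,V_2)\ne0$. By (6),
$$2\lambda_1=\beta\theta_2\ne0,\qquad \lambda_1+\lambda_2=\beta\theta_1.$$
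By (6) again, $T(V_1,V_1,V_1)=T(V_1,V_2,V_2)=0$.

For $v\in V_2$ let $R(v)$ be the compression of $T(v)$ to $V_1$. Two blocks of (5) read
$$R(v)x'=\theta_1\langle x'',v\rangle x',\qquad 2\lambda_1x'x'^{\mathsf T}=\beta R(x'')+(\gamma\theta_1-D)I.$$
Let $x,y\in X$. Since $R(v)$ is symmetric, the first equation shows that $x''\ne y''$ implies $x'\perp y'$. The second shows that $x''=y''$ implies $x'=\pm y'$. As $m=0$,
$$X=\{\pm\rho e_j+v_j:1\le j\le q\},$$
with orthonormal $e_j\in V_1$ and distinct nonzero $v_j\in V_2$ that sum to zero. In particular $q\ge2$.

For odd $t$, the $V_2$-component of $\nabla F_t(e_1+ie_j)$ must vanish. This gives $v_1+i^{t-1}v_j=0$ for all $j\ne1$, so $q=2$ and $t\ne3$.

For even $t$ and $q\ge3$,
$$F_t(e_1+e_2+i\sqrt2e_3)=2\rho^t\bigl(2+(-2)^{t/2}\bigr)\ne0.$$
So again $q=2$, and $F_t(e_1+ie_2)=0$ gives $t\ne4$.

Thus $X=\{(\pm\rho,0,h),(0,\pm\rho,-h)\}$, and Lemma 4 gives $t=5$. Now $F_5(1,0,i)=10i\rho^2h(\rho^2-2h^2)$ forces $\rho^2=2h^2$. This makes $S$ scalar, a contradiction.

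**So $S$ is scalar**, and $X$ is a 2-design. It is not a regular simplex, so $N>n+1$. Choose $c\ne0$ with $\sum c_x=0$ and $\sum c_xx=0$. By (2), $\sum_xc_x\langle x,y\rangle^2=\delta c_y$, so $\sum c_xxx^{\mathsf T}\ne0$.

Summing (5) with the coefficients $c_x$ shows that the scalar matrix $K$ is zero. So $\beta T(x)$ is constant on $X$, and its sum over $X$ is zero. Therefore $\beta T=0$, which is the last claim. ∎

## 5. Two-distance 2-designs with a higher index

**Proposition 8.** Let $X$ be a 2-design and $t\ge4$. Then either $t=4$ and $X$ is a 4-design, or $(t,X)$ is in the table.

### 5.1. Preparation

Let $a>b$, and let $\Gamma$ be the graph joining points with inner product $a$. The Gram matrix satisfies $G^2=rG$ and $G\mathbf 1=0$, so $\Gamma$ is strongly regular, of valency $k$ say. Its eigenvalues on $\mathbf 1^\perp$ are $ka$, on the range of $G$, and the smaller eigenvalue $-\kappa$, where
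$$\kappa=\frac{1-b}{a-b}>1.$$
In particular $\Gamma$ determines $X$. We use three standard facts [4].

- The larger of these eigenvalues is nonnegative. Hence $a\ge0>b$.
- The number $\kappa$ is an integer unless $\Gamma$ is a conference graph with $N=2n+1\equiv1\pmod 4$ a nonsquare. In that case $N\ge13$, $\kappa=(1+\sqrt N)/2>2$, and $b=-1/(\sqrt N-1)>-1/2$.
- (Seidel [12].) If $\kappa=2$, then $\Gamma$ is a cocktail party graph, a lattice graph $K_q\square K_q$ with $q\ge3$, a triangular graph $J(q,2)$ with $q\ge5$, or a Petersen, Shrikhande, Chang, Clebsch or Schläfli graph.

In Seidel's list, the Petersen, Shrikhande and Chang graphs, $K_4\square K_4$ and $J(8,2)$ have $\sigma=0$. The cocktail party, Clebsch and Schläfli graphs have $T=0$.

Now let $\beta u+\gamma$ agree with $Q'''(u)$ at $a$ and $b$. By Lemma 1(b), the cubic form $\sum_y(\beta\langle x,y\rangle+\gamma)\langle y,z\rangle^3$ on $x^\perp$ is divisible by $\langle z,z\rangle$. Its Laplacian on $x^\perp$ vanishes by Lemma 3. So the form is zero.

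Evaluate it at $z=x'-cx$, where $x'\in X$ and $c=\langle x,x'\rangle\in\{a,b\}$. Write $u=\langle x,y\rangle$ and $v=\langle x',y\rangle$. Lemma 3 and (2) give
$$\sum_yu^jv=\sum_yuv^j=M_{j+1}c,\qquad\sum_yu^2v^2=\sigma M_3c-pr+\delta c^2.\tag{7}$$
Expanding $\sum_y(\beta u+\gamma)(v-cu)^3=0$ and dividing by $1-c$, we obtain
$$\gamma M_3(1-c)(1+2c)+\beta c(P-Rc)=0\qquad(c=a,b),\tag{8}$$
where $P=M_4+3pr$ and $R=2M_4-3\delta=3\sigma M_3-P$.

Finally, let $\triangle\subset S^1$ be the triangle of cube roots of unity, and put $\tau_j(u)=\sum_{y\in\triangle}\langle y,u\rangle^j$. Its Fourier expansion shows that $\tau_j$ is constant on $S^1$ only for $j=0,1,2,4$.

### 5.2. The case $T\ne0$

Here $M_3>0$, and $Q''(a)=Q''(b)$ by Proposition 7. By (G2) and the standing assumptions, $(\beta,\gamma)\ne(0,0)$. If $\sigma=0$, then $t$ is odd, so $Q'''$ is even and $\beta=0$. This contradicts (8) at $c=a$. Thus $\sigma\ne0$.

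The determinant of the system (8) vanishes, which gives
$$P(1+2p)=R(\sigma+p).$$
Put $\varepsilon=\delta/r=1+np$. By Lemma 3,
$$P/r=\sigma^2+2p+\varepsilon(1+\sigma),\qquad R/r=2\sigma^2-2p+\varepsilon(2\sigma-1).$$
So the determinant condition is $\varepsilon U=E$, where
$$U=1+2\sigma-2\sigma^2+3p,\qquad E=2\sigma^3-\sigma^2-2p(1+\sigma+3p).$$

By (2), the Gram matrix of the $xx^{\mathsf T}$ has eigenvalues $r,M_3,\delta$, all positive. Hence $N\le n(n+1)/2$, which is Neumaier's bound [9]. Equivalently, $2\delta\le\varepsilon(n+1)$. Multiplying by $-pU^2\ge0$ gives
$$0\le E\bigl((1-p)U-E\bigr)+2p\delta U^2=-\sigma^2\delta\,(1+2\sigma+4p)(1-\sigma-2\sigma^2+9p).$$
The equality is a polynomial identity in $\sigma$ and $p$, with $\delta=1-\sigma+p$. The last two factors are $(1+2a)(1+2b)$ and $(1+a-2b)(a-b)(\kappa-2)$. Therefore
$$(1+2b)(\kappa-2)\le0.$$

This excludes nonintegral $\kappa$. If $\kappa\ge3$, then $b\le-1/2$, and $0\le\kappa a=1+(\kappa-1)b$ forces $(a,b)=(0,-1/2)$. Otherwise $\kappa=2$. Three families remain.

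**The case $(a,b)=(0,-1/2)$.** Each $x$ has exactly two points at inner product $-1/2$, and they sum to $-x$ by Lemma 3. So $X$ is a union of at least two mutually orthogonal equilateral triangles. The null vectors $(u,iv,0,\dots)$, with $u,v\in S^1$, give $\tau_t(u)+i^t\tau_t(v)=0$. Thus $\tau_t$ is constant on $S^1$, so $t=4$. But then both terms are positive, a contradiction.

**The case $\Gamma=K_q\square K_q$, $q\ne4$.** Here $X$ is a scaled product of two regular simplices in $\mathbb R^{q-1}$. Restricting $F_t$ to one factor and applying Lemma 5 excludes $q\ge5$.

For $q=3$ we have $n=4$ and $Q=U_t/(t+1)$, where $U_t$ is the Chebyshev polynomial of the second kind. The index condition is
$$t+1+4U_t(1/4)+4U_t(-1/2)=0.$$
Since $U_t(u)$ is a monic integer polynomial in $2u$, the number $U_t(1/4)$ has denominator exactly $2^t$. So $t\le2$, a contradiction.

**The case $\Gamma=J(q,2)$, $q\ge5$, $q\ne8$.** The index condition says that $\sum_{j<k}(z_j+z_k)^t=0$ whenever $z\in\mathbb C^q$ and $\sum z_j=\sum z_j^2=0$.

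Write $t=3\ell+\rho$ with $\rho\in\{0,1,2\}$, and substitute $z+\lambda w$ from (3). The coefficient of $\lambda^{3\ell}$ gives
$$\sum_{k\ge4}(1+z_k)^\rho+(-1)^\ell2^\rho=0.$$
For $\rho=0,1,2$ the sum equals $q-3$, $q-6$, $q-12$, respectively. Hence $q=16$ and $\rho=2$.

Suppose $t\ge6$. Take an admissible $z=(1,1,1,1,1,1,z_7,z_8,0,\dots)$, and let $w'$ be $w$ shifted to coordinates $4,5,6$. On substituting $z+\lambda w+\lambda'w'$, the coefficient of $\lambda^3\lambda'^3$ is $9\binom t3\binom{t-3}3 2^{t-6}\ne0$. So $t=5$, and $X$ is the 120-point set in the table.

### 5.3. The case $T=0$

Now $X$ is a 3-design and $\sigma=-\delta/r<0$. If $t=4$ we are done, so let $t\ge5$.

If $b=-1$, then $X$ is a cross-polytope by Lemma 2(c). The null vector $(1,1,i\sqrt2,0,\dots)$ excludes even $t$. From now on assume $b>-1$.

**Claim.** $X$ is a 4-design or the Clebsch configuration.

*Proof.* We work with subconstituents, in the spirit of Cameron, Goethals and Seidel [5].

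Suppose that $X$ is not a 4-design, so $P=\delta+2pr\ne0$. Then (8) at $c=b$ gives $\beta=0$, that is, $Q'''(a)=Q'''(b)$. By (G2), the numbers $g_a=Q^{(4)}(a)$ and $g_b=Q^{(4)}(b)$ are not both zero.

Fix $x\in X$ and put $V=x^\perp$. For $c\in\{a,b\}$ let $Y_c$ be the projection to $V$ of the $k_c$ points having inner product $c$ with $x$. From $m=0$, $S=rI$ and $T=0$ we see that each $Y_c$ is a centered equal-norm tight frame for $V$. In particular $k_c\ge n$.

By Lemma 1(b), the quartic form $\sum_cg_c\sum_{y\in Y_c}\langle y,z\rangle^4$ is divisible by $|z|^2$. Its Laplacian is a multiple of $|z|^2$, so the form is a multiple of $|z|^4$. On traceless symmetric operators $M$ of $V$, define
$$\Phi_c(M)=\sum_{y\in Y_c}\langle My,y\rangle yy^{\mathsf T}.$$
Then for some constant $\lambda$,
$$g_a\Phi_a+g_b\Phi_b=\lambda\cdot\mathrm{id}.\tag{9}$$

Write $\{c,c'\}=\{a,b\}$. If $k_c>n$, choose a nonzero affine dependence $f$ on $Y_c$ and put $M=\sum f(y)yy^{\mathsf T}$, which is traceless. By (2), $\langle My,y\rangle$ equals $\delta f(y)$ on $Y_c$ and vanishes on $Y_{c'}$. So $M\ne0$, $\Phi_cM=\delta M$ and $\Phi_{c'}M=0$. Thus
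$$k_c>n\quad\Longrightarrow\quad\delta g_c=\lambda.\tag{10}$$

*Both valencies exceed $n$.* Then $g_a=g_b\ne0$, so $F_4$ is a multiple of $|z|^4$ on $V$. By (7),
$$\frac{F_4(x'-cx)}{(1-c^2)^2}=\frac{(\delta-pr)-3(\delta+pr)c^2}{1-c^2}.$$
This must have the same value at $c=a$ and $c=b$. Since $a^2\ne b^2$, we get $\delta+2pr=0$, a contradiction.

*Both valencies equal $n$.* The equations $M_1=0$ and $M_2=r$ give $\sigma=-1/n$ and $np=-1/2$. Then $1+\sigma+np=0$ forces $n=2$, a contradiction.

*The remaining case: $k_c=n<k_{c'}$.* If $\lambda=0$, then (9) and (10) give $\Phi_c=0$, which is false. So $\lambda\neq0$, and the $N-1$ operators $yy^{\mathsf T}$ span all symmetric operators on $V$.

These operators satisfy $n$ independent linear relations. We have $\sum\langle y,v\rangle yy^{\mathsf T}=0$ for every $v\in V$, and the frame operators of $Y_a$ and $Y_b$ are proportional. Hence
$$k_{c'}=N-1-n\ge n(n-1)/2.$$

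The set $Y_c$ is a regular simplex, so the $c$-neighbors of $x$ have mutual inner product $(nc^2-1)/(n-1)$. If this equals $c$, then $c=-1/n$, and $M_1=0$ gives $c'=0$. This contradicts $1+\sigma+np=0$. So it equals $c'$.

Thus the $c$-graph is a triangle-free strongly regular graph of valency $n$. Its nonadjacent vertices have $\mu=n(n-1)/k_{c'}\in\{1,2\}$ common neighbors. Its eigenvalue $\xi=nc$ satisfies $\xi^2+\mu\xi=n-\mu$, that is,
$$n-1=(\xi+1)(\xi-1+\mu).$$
Substituting $c'$ into $1+\sigma+np=0$ gives $(n-1)^2=(1+\xi)^2(1-\xi)$. Therefore $(\xi-1+\mu)^2=1-\xi$.

For $\mu=1$ this gives $n=2$. For $\mu=2$ it gives $n=2$ or $(n,\xi)=(5,-3)$. So $n=5$, $N=16$, $(a,b)=(1/5,-3/5)$ and $\kappa=2$. By Seidel's theorem, $X$ is the Clebsch configuration. ∎

**The Clebsch configuration.** Up to scale, $X$ consists of the vectors in $\{\pm1\}^5$ with an even number of minus signs. Use the null vectors $(s,s,s,u,v)+\lambda(1,\omega,\omega^2,0,0)$, where $3s^2+u^2+v^2=0$. With $j=t-3\ge2$, the coefficient of $\lambda^3$ gives
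$$(s+u-v)^j+(s-u+v)^j=(-s+u+v)^j+(-s-u-v)^j.$$
Lemma 4 gives $j\le5$. The point $(s,u,v)=(1,i\sqrt3,0)$ excludes odd $j$, and $(0,1,i)$ excludes $j=2$. So $t=7$.

**Four-designs.** Index 5 would give $F_5\equiv0$, contrary to Lemma 2(c). So $t\ge6$. By Lemma 3,
$$N=n(n+3)/2\ne2n+1,\qquad 2\kappa-1=\sqrt{n+3},\qquad b=-1/(\sqrt{n+3}-1).$$
Since $\kappa$ is an integer, either $n=6$ and $\Gamma$ is the Schläfli graph, or $n\ge22$ and $0<a<|b|\le1/4$.

For $n=6$, the set $X$ consists, up to scale, of the vectors $(y,-y',0)$, $(0,y,-y')$ and $(-y',0,y)$ in $(\mathbb R^2)^3$, with $y,y'\in\triangle$. Use the null vectors $(\lambda(1,i),u,iv)$ with $u,v\in S^1$. The coefficient of $\lambda^3$ gives $\tau_{t-3}(-u)=i^{t-3}\tau_{t-3}(v)$. So $\tau_{t-3}$ is constant on $S^1$, and $t=7$.

For $n\ge22$ we use the estimate behind Laplace's integral for $Q_t$; compare [7]. For $x\in X$ and a unit vector $v\perp x$, the equation $F_t(x+iv)=0$ and $t\ge6$ imply
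$$1\le\sum_{y\ne x}\bigl(\langle x,y\rangle^2+\langle v,y\rangle^2\bigr)^3.$$
Average over $v$. The means of $\langle v,y\rangle^2$, $\langle v,y\rangle^4$ and $\langle v,y\rangle^6$ are at most
$$\frac1{n-1},\qquad\frac3{n^2-1},\qquad\frac{15}{(n^2-1)(n+3)}.$$
Also $\sum_{y\ne x}\langle x,y\rangle^2=\frac{n+1}2$ and $\sum_{y\ne x}\langle x,y\rangle^4=\frac{n+5}{2n+4}\le\frac9{16}$. Hence
$$1\le\frac9{16}\Bigl(\frac1{16}+\frac3{n-1}\Bigr)+\frac9{2(n-1)}+\frac{15n}{2(n^2-1)}.$$
The right side decreases with $n$ and is less than $0.68$ at $n=22$. This contradiction completes the proof of Proposition 8. ∎

## 6. Proof of the theorem

### Necessity

We use induction on $n$. No set appears in the theorem for two consecutive indices $t-1,t$ with $t\ge5$. So for $n\ge4$ the induction hypothesis gives:

$(\ast)$ No two-distance set in $S^{n-2}$ has both indices $t-1$ and $t$ with $t\ge5$.

An affinely spanning one-distance set is a regular simplex, and Lemma 5 applies. Under the standing assumptions of Sections 3–5, Propositions 6–8 give the result; note that a 2-design of index 3 is of type (3a). Two cases remain.

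**Case 1: $X$ does not span affinely.** If it does not span linearly, Lemma 2 gives type (3a) or a cross-polytope with $t$ odd.

Otherwise $X=L_h(Y)$ with $h\ne0$ and $Q(h)=0$. By Lemma 1(c) and (G1), $Y$ has indices $1,2,t-1,t$. For $t=3,4$ this gives (3b) and (4b). For $t\ge5$ and $n\ge4$ it contradicts $(\ast)$.

Let $t\ge5$ and $n=3$. By Lemma 3, $Y$ is a regular $N$-gon with $N\le5$. It does not have index $N$, so $Q^{(N)}(h)=0$, and $N\le t-2$ by (G1). Lemma 4 leaves only $N=5$ and $t\in\{7,8,9\}$. In terms of $u=h^2$, the two polynomials in one of the following rows would have a common root.

| $t$ | from $Q^{(5)}(h)=0$ | from $Q(h)=0$ |
|---|---|---|
| 7 | $13u-1$ | $429u^3-693u^2+315u-35$ |
| 8 | $5u-1$ | $6435u^4-12012u^3+6930u^2-1260u+35$ |
| 9 | $85u^2-30u+1$ | $12155u^4-25740u^3+18018u^2-4620u+315$ |

In each row the first polynomial is primitive and irreducible, so it would divide the second in $\mathbb Z[u]$. This fails at $u=-1$, since $14\nmid1472$, $6\nmid26672$ and $116\nmid60848$.

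**Case 2: $t\ge4$ is even and all inner products lie in $\{\pm a\}$, with $0<a<1$.** We do not assume affine spanning here. Changing signs of points affects neither the index $t$ nor $S$.

Fix $x\in X$ and change signs so that $X=\{x\}\cup L_a(Y)$. Then $Y$ has indices $t-1$ and $t$. Its inner products lie in $\{a/(1+a),-a/(1-a)\}$, a pair with nonzero sum.

We claim that $Y$ has index 1. This is immediate if $Q'(a)\ne0$. Otherwise $Y$ has indices 2 and 3, by (G1). Index 2 and (2) show that $\langle y,m_Y\rangle$ is constant on $Y$, where $m_Y=\sum_{y\in Y}y$. If $m_Y\ne0$, then $Y$ lies at a constant height $h\ne0$ in the direction of $m_Y$. Indices 2 and 3 then require $h^2=1/(n-1)=3/(n+1)$, which is impossible for $n\geq3$.

So $m_Y=0$, which says that $x$ is an eigenvector of $S$. This holds for every $x\in X$. No two points of $X$ are orthogonal, and $X$ spans $\mathbb R^n$ by Lemma 2(a). Hence $S$ is scalar, $X$ is an ETF, and $Y$ is a 2-design.

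If $t=4$, then $Y$ is a 4-design. By Lemma 3, $N=1+(n-1)(n+2)/2=n(n+1)/2$. This is (4c).

If $t\ge6$, then $n=3$ by $(\ast)$. Now $Y$ is a regular polygon. It is not a triangle by Lemma 4, and it is not a square because its inner products are nonzero. So it is a pentagon, $a=1/\sqrt5$, and $X$ is the icosahedral set.

Lemma 4 gives $t\le14$. The pentagon has neither index 5 nor index 10, so $t\ne6,10$. For $t=12$ we would need $Q^{(10)}(a)=0$, that is, $a^2=1/23$. So $t\in\{8,14\}$.

Note that in Case 2 we always obtain $a^2=1/(n+2)$.

### Sufficiency

Types (3a) and (4a) are immediate, and (3b), (3c), (4b) follow from Lemma 1(c). In (4c) we have $a^2=1/(n+2)$, so
$$Q_4(a)=-\frac2{(n-1)(n+2)}=-\frac1{N-1}.$$
Cross-polytopes are antipodal, so they have every odd index.

For the 120-point set, put $s_l=\sum_{j=1}^qz_j^l$. Then
$$\sum_{j<k}(z_j+z_k)^5=(q-16)s_5+5s_1s_4+10s_2s_3,$$
which vanishes when $q=16$ and $s_1=s_2=0$.

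For the other four sets we use the usual argument from invariant theory. The form $F_t$ is invariant under a reflection group, whose basic invariants have the following degrees.

| $X$ | group | degrees | $t$ |
|---|---|---|---|
| tetrahedron | $A_3$ | 2, 3, 4 | 5 |
| Clebsch | $D_5$ | 2, 4, 5, 6, 8 | 7 |
| Schläfli | $E_6$ | 2, 5, 6, 8, 9, 12 | 7 |
| icosahedral | $H_3$ | 2, 6, 10 | 8, 14 |

In no row is $t$ a sum of degrees larger than 2, even with repetitions. So $F_t$ is divisible by $\langle z,z\rangle$. This proves the theorem. ∎

### The corollaries

Corollary A follows from the lists in the theorem, and from [3] for $t=2$.

For Corollary B, let $t\ge4$ be even. By [2, Theorem 1.2], every inner product of a tight design of index $t$ minimizes $Q_t$ on $[-1,1]$. By (G2), the minimizers are $\pm\alpha$, where $\alpha$ is the largest zero of $Q_t'$. By interlacing, $\alpha$ is at least the largest zero of $Q_4'$, so
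$$\alpha^2\ge\frac3{n+4}>\frac1{n+2}.$$
This contradicts the conclusion of Case 2. ∎
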